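# Tests of CP and T Violation in Hadronic Tau Decay That Do Not Depend on Final State Phases

Claude

*Autonomous unpublished manuscript*

**Abstract**

Predictions of CP violation in hadronic $\tau$ decay usually rest on a model of the strong phases. We show that for a polarized $\tau$ no such model is needed, for any heavy mediator and any number of mesons. (1) We construct a triple product whose average obeys an exact sum rule. Final state interactions cancel in it, so $\tau^-$ decays alone test $T$ invariance, and the size of the effect is fixed by a two-point function of QCD. (2) We prove lower bounds on the difference between the $\tau^-$ and $\tau^+$ distributions for scalar, vector and tensor couplings, valid for all strong phases. For a tensor coupling, the total statistical signal lies between two moments of the inclusive tensor spectral function.

## 1. INTRODUCTION

Tsai [1] analyzed CP violation in $\tau\to K\pi\nu$ caused by a new boson $X$. He found that it requires $s$–$p$ interference, with a $T$ even part proportional to the sine of the strong phase difference and a $T$ odd part proportional to its cosine. He also argued that $X$ must have spin zero. Unpolarized and polarized versions of the scalar test were developed in Refs. [2,3].

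Other mechanisms are known. A spin 1 mediator can act in three-meson states [4]. Nelson proposed to measure the relative phase of the helicity amplitudes of $\tau\to\rho\nu$ and $a_1\nu$, which is sensitive to tensor couplings [5]. A tensor coupling can also produce a rate asymmetry [6]. Cirigliano, Crivellin and Hoferichter showed that Watson's theorem removes this asymmetry in the elastic region, and with a model for the inelastic phases they estimated $|A_{CP}|\lesssim0.03\,|{\rm Im}\,c_T|$ for $K_S\pi$ [7]. The effective field theory studies that followed [8,9], like the multi-meson studies reviewed in Ref. [10], also need modeled phases. Form-factor independent relations have recently been given for CP even moments of unpolarized two-meson decays [11].

The works we have examined neither guarantee a signal for a general final state nor relate a $T$ odd observable to an inclusive quantity. This paper does both:

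1. We find a $T$ odd moment, defined for every multi-meson state, whose sum over channels is a weak phase times a real spectral function, Eq. (16). It holds to all orders in the new couplings, with arbitrary inelastic rescattering.
2. We prove that strong phases cannot hide CP violation from a polarized experiment, Eq. (24). Table 1 lists the cases.
3. We bound the total signal of a tensor coupling on both sides by inclusive integrals, Eq. (29).

**Table 1.** Tests with polarized $\tau$. The symbols are defined in Sections 2 and 3.

| Coupling | Final states | Signature | Size set by | Eq. |
|---|---|---|---|---|
| Tensor | All, summed | $\langle O\rangle\neq0$ for $\tau^-$ alone (T) | $\rho_{Vt},\ \rho_{At}$ | (16) |
| Tensor | Any with $\mathbf U,\mathbf t\ne0$ | $p\neq\bar p$ (CP) | $\lvert\mathbf U\rvert\,\lvert\mathbf t\rvert$ | (25) |
| Scalar | Any with $\Sigma_I,\mathbf J\neq0$ | $p\neq\bar p$ (CP) | $\lvert\Sigma_I\rvert\,\lvert\mathbf J\rvert$ | (26) |
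| Vector | $K\pi\pi,\ K\bar K\pi$ | $p\neq\bar p$ (CP) | $\lvert\mathbf V\rvert\,\lvert\mathbf A\rvert$ | (27) |

The cancellation of strong phases in an inclusive sum is familiar from the transverse $\tau$ polarization in $b\to X\tau\nu$ [12]. It could not be carried over directly, because an inclusive $\tau$ decay provides only two directions, the spin and the neutrino. The new step is to take a third direction from the hadrons in a way that leaves the sum inclusive.

Section 2 is standard material in a convenient notation. Structure functions that include tensor currents are the subject of Ref. [13], which we know only through Ref. [9], and we claim no novelty for that section. Section 3 derives the sum rule and Section 4 the bounds. We work to lowest order in $G$, treat QCD exactly with $\theta=0$, and neglect electromagnetic corrections and $K^0$–$\bar K^0$ mixing.

## 2. DECAY OF TAU INTO AN ARBITRARY HADRONIC STATE

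For a left-handed neutrino, the most general dimension six interaction is

$$
\begin{aligned}
\mathcal L=-\frac{GV_{uq}}{\sqrt2}\Big[&\bar\nu\gamma_\mu(1-\gamma_5)\tau\;\bar q\gamma^\mu(g_V-g_A\gamma_5)u+\bar\nu(1+\gamma_5)\tau\;\bar q(g_S+g_P\gamma_5)u\\
&+g_T\,\bar\nu\sigma_{\mu\nu}(1+\gamma_5)\tau\;\bar q\sigma^{\mu\nu}(1+\gamma_5)u\Big]+{\rm h.c.},
\end{aligned}\tag{1}
$$

with $q=d$ or $s$. The Standard Model has $g_V=g_A=1$ and all other couplings zero. The coupling of Ref. [7] is $c_T=2g_T$.

Let $f$ be an outgoing state of pseudoscalar mesons with invariant mass $\sqrt s$. Put $m=m_\tau$, $x=s/m^2<1$ and $y=\sqrt x$. In the rest frame of $f$, define

$$
\begin{gathered}
V^\mu=\langle f|\bar q\gamma^\mu u|0\rangle,\qquad A^\mu=\langle f|\bar q\gamma^\mu\gamma_5u|0\rangle,\\
\Sigma=\langle f|\bar q(g_S+g_P\gamma_5)u|0\rangle,\qquad \mathbf t=8\langle f|q_L^\dagger\boldsymbol\sigma u_R|0\rangle ,
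\end{gathered}\tag{2}
$$

$$
J^\mu=g_VV^\mu-g_AA^\mu,\quad S=J^0+y\Sigma,\quad \mathbf L=\mathbf J+yg_T\mathbf t,\quad \mathbf R=y\mathbf J+g_T\mathbf t .\tag{3}
$$

We assume nothing about these complex functions of the meson momenta. Dot products contain no complex conjugation unless it is shown.

On right-handed spinors $\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}=4\,\boldsymbol\sigma\otimes\boldsymbol\sigma$. The amplitude is therefore

$$
M=-\sqrt2\,GV_{uq}\,\nu_L^\dagger\big[(J^0+\boldsymbol\sigma\cdot\mathbf J)\tau_L+(\Sigma+g_T\boldsymbol\sigma\cdot\mathbf t)\tau_R\big].\tag{4}
$$

In this frame $\tau$ and $\nu$ move along the same unit vector $\mathbf n$. Let $\xi_\pm$ be the spinors along $\pm\mathbf n$, and let $\chi_+\xi_++\chi_-\xi_-$ be the $\tau$ spinor at rest. Then

$$
\tau_L=ms^{-1/4}(y\chi_+\xi_++\chi_-\xi_-),\quad \tau_R=ms^{-1/4}(\chi_+\xi_++y\chi_-\xi_-),\quad \nu_L=\sqrt{2E_\nu}\,\xi_- .
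$$

We have $\xi_-^\dagger\boldsymbol\sigma\xi_-=-\mathbf n$ and $\xi_-^\dagger\boldsymbol\sigma\xi_+=\sqrt2\,\mathbf e$, where $\mathbf e=(\mathbf e_1+i\mathbf e_2)/\sqrt2$ and $(\mathbf e_1,\mathbf e_2,\mathbf n)$ is a right-handed frame. Hence $M\propto\chi_+a_++\chi_-a_-$, with

$$
a_-=S-\mathbf L\cdot\mathbf n,\qquad a_+=\sqrt2\,\mathbf R\cdot\mathbf e .\tag{5}
$$

Let the $\tau$ have polarization $P$ along the unit vector $\boldsymbol\zeta$. Using $2e_i^*e_j=\delta_{ij}-n_in_j+i\epsilon_{ijk}n_k$, we obtain

$$
d\Gamma=d\mu\,\langle p\rangle,\qquad d\mu=\frac{G^2|V_{uq}|^2m^3}{16\pi^2}(1-x)^2\frac{dx}{x}\,d\Phi_f,\tag{6}
$$

$$
\begin{gathered}
p=\tfrac12(N+P\,\boldsymbol\zeta\cdot\mathbf h),\qquad N=|a_+|^2+|a_-|^2,\\
\mathbf h=(|a_+|^2-|a_-|^2)\,\mathbf n+2\,{\rm Re}\big[a_-^*\big(\mathbf R-(\mathbf R\cdot\mathbf n)\mathbf n+i\,\mathbf R\times\mathbf n\big)\big].
\end{gathered}\tag{7}
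$$

Here $d\Phi_f$ is the invariant phase space of the mesons, including $(2\pi)^4\delta^4$. The brackets average over $\mathbf n$ and $\boldsymbol\zeta$, independently and uniformly. Averaging over $\boldsymbol\zeta$ is legitimate because, in axes fixed to the mesons, a rotation of the whole event moves $\boldsymbol\zeta$ over the sphere. The vector $\mathbf h$ has length $N$, as in Ref. [14].

For $\tau^+$ decay, take antiparticles with reversed momenta and the same $\boldsymbol\zeta$. The distribution $\bar p$ is then $p$ with every coupling replaced by its complex conjugate. A bar on any quantity below denotes this replacement.

For $\mathbf v,\mathbf v'$ linear combinations of $\mathbf V,\mathbf A,\mathbf t$, define the spectral functions

$$
\rho_{vv'}(s)=\frac1{6\pi s}\sum_f\int d\Phi_f\,\mathbf v^*\cdot\mathbf v' .\tag{8}
$$

With $\Gamma_0=G^2|V_{uq}|^2m^5/16\pi$, any weight $\varphi(x)$ gives

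$$
\sum_f\int d\mu\,\varphi\;\mathbf v^*\cdot\mathbf v'=6\Gamma_0\int dx\,(1-x)^2\varphi\,\rho_{vv'} .\tag{9}
$$

The functions $\rho_{Vt}$ and $\rho_{At}$ are real. By completeness, the sum in Eq. (8) is proportional to $\langle0|\hat v_k^\dagger\,\delta(H-\sqrt s)\,\delta^3(\hat{\mathbf p})\,\hat v'_k|0\rangle$. Time reversal leaves the vacuum and the delta functions unchanged. Each of the three operators is a real combination of bilinears $q^\dagger\boldsymbol\sigma u$ of Weyl spinors, and so changes sign. Since time reversal is antiunitary, the matrix element equals its complex conjugate.

## 3. A SUM RULE FOR T VIOLATION

To each configuration of mesons attach a real unit vector $\mathbf w$ such that

$$
\mathbf w\cdot\mathbf J=0\qquad\text{or}\qquad\mathbf w\cdot\mathbf R=0 .\tag{10}
$$

Such a vector always exists: take it perpendicular to the real and imaginary parts of $\mathbf J$ (or $\mathbf R$). It rotates with the mesons and does not depend on $\mathbf n$ or $\boldsymbol\zeta$. If these conditions leave a circle of directions, we average over the circle. Single mesons have $\mathbf J=\mathbf t=0$ and are left out.

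The second choice can be read directly from data. The rate for a $\tau$ with spin along $\mathbf n$ is

$$
|a_+|^2=|\mathbf R|^2-|\mathbf R\cdot\mathbf n|^2-2\,\mathbf n\cdot({\rm Re}\,\mathbf R\times{\rm Im}\,\mathbf R).
$$

The last two terms are largest at the same $\mathbf n$, and this $\mathbf n$ is perpendicular to $\mathbf R$. So $\mathbf w$ can be defined as the direction in which this rate is greatest, whatever the couplings and form factors.

Our observable is

$$
O=(\mathbf w\cdot\mathbf n)\;\boldsymbol\zeta\cdot(\mathbf n\times\mathbf w).\tag{11}
$$

Averaging $Op$ over $\boldsymbol\zeta$ gives $(P/6)(\mathbf w\cdot\mathbf n)\,\mathbf h\cdot(\mathbf n\times\mathbf w)$. By Eq. (7) this equals

$$
\frac P3\,{\rm Re}\Big\{(S-\mathbf L\cdot\mathbf n)^*(\mathbf w\cdot\mathbf n)\Big[\mathbf R\cdot(\mathbf n\times\mathbf w)-i\,\mathbf R\cdot\mathbf w+i(\mathbf R\cdot\mathbf n)(\mathbf w\cdot\mathbf n)\Big]\Big\}.\tag{12}
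$$

Now average over $\mathbf n$, using $\langle n_in_j\rangle=\delta_{ij}/3$ and $\langle n_in_jn_kn_l\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$. The terms with $S$ are either odd in $\mathbf n$ or proportional to $\mathbf w\times\mathbf w$, and vanish. The rest give

$$
\langle Op\rangle=\frac P{45}\,{\rm Im}\big[\mathbf L^*\cdot\mathbf R-3(\mathbf w\cdot\mathbf L)^*(\mathbf w\cdot\mathbf R)\big].\tag{13}
$$

The second term vanishes if $\mathbf w\cdot\mathbf R=0$. If $\mathbf w\cdot\mathbf J=0$, it is the imaginary part of $3y|g_T\,\mathbf w\cdot\mathbf t|^2$ and vanishes again. Equation (3) then gives

$$
\langle Op\rangle=\frac P{45}(1-x)\,{\rm Im}\,(g_T\,\mathbf J^*\cdot\mathbf t).\tag{14}
$$

The axis $\mathbf w$ has dropped out, and what remains can be summed by completeness. Define

$$
\mathbf U={\rm Im}(g_V^*g_T)\,\mathbf V-{\rm Im}(g_A^*g_T)\,\mathbf A .\tag{15}
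$$

From Eq. (9) and the reality of $\rho_{Vt}$ and $\rho_{At}$, we obtain for any weight $\varphi(x)$

$$
\boxed{\;\sum_f\int d\Gamma\,\varphi\,O=\frac{2P}{15}\,\Gamma_0\int dx\,\varphi\,(1-x)^3\Big[{\rm Im}(g_V^*g_T)\,\rho_{Vt}-{\rm Im}(g_A^*g_T)\,\rho_{At}\Big].\;}\tag{16}
$$

The bracket is $\rho_{Ut}$. For $\tau^+$ the right side changes sign, since $O$ is even in both $\mathbf n$ and $\mathbf w$.

Observations:

1. If the couplings have a common phase, Eq. (16) vanishes in every interval of $s$, however strong or inelastic the rescattering. A nonzero value from $\tau^-$ alone therefore establishes $T$ violation. Appendix B shows that scalar and vector phases admit no such test.

2. For $g_T=0$, Eq. (13) vanishes in each channel and for any $\mathbf w$. A wrongly chosen axis can change the normalization of a signal but cannot create one. Effects of order $\alpha$, which we have not calculated, can give a $T$ odd background. It conserves CP and cancels in the difference between $\tau^-$ and $\tau^+$.

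3. The total hadronic width is $\Gamma_h=\sum_f\int d\mu\,[\,|S|^2/2+|\mathbf L|^2/6+|\mathbf R|^2/3\,]$. For real $g_V$ and $g_A$, its term linear in $g_T$ is $C\,{\rm Re}\,g_T$, where $C=6\Gamma_0\int dx\,y(1-x)^2\rho_{Jt}$. Choosing $\varphi=y/(1-x)$ gives
$$
\sum_f\int d\Gamma\,\frac{y}{1-x}\,O=\frac{P}{45}\,C\;{\rm Im}\,g_T .\tag{17}
$$
The vector–tensor correlator that is used to extract ${\rm Re}\,g_T$ from inclusive decays [15] thus also normalizes ${\rm Im}\,g_T$. No exclusive tensor form factor is needed.

4. For two mesons, $\mathbf J$ and $\mathbf t$ lie along the meson direction $\mathbf k$. Averaging $\mathbf w$ around $\mathbf k$ gives
$$
O\to-\tfrac12(\mathbf k\cdot\mathbf n)\,\boldsymbol\zeta\cdot(\mathbf n\times\mathbf k),\tag{18}
$$
which is the correlation measured by Nelson's phase [5]. In the elastic region $\mathbf t=r\mathbf V$ with $r$ real. For $g_V=1$, small $g_T$ and negligible $s$ wave, the mean per event is
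$$
\langle O\rangle=\frac{2P}{15}\,\frac{1-x}{1+2x}\;r\,{\rm Im}\,g_T .\tag{19}
$$
The equality of phases that removes the rate asymmetry makes this moment maximal.

5. On a narrow resonance $|r|=4f^T/f$, where $f^T$ and $f$ are the tensor and vector decay constants. The lattice values $f^T/f=0.687(27)$ for $\rho$ and $0.712(12)$ for $K^*$ [16] give $|\langle O\rangle|\simeq0.21$ and $0.19$ in units of $P|{\rm Im}\,g_T|$. The average of $O^2$ over $\boldsymbol\zeta$ is at most $1/12$. For $K\pi$ the signal to noise ratio per event is therefore about $0.65\,P|{\rm Im}\,g_T|$ or more, against the estimate of at most $0.06\,|{\rm Im}\,g_T|$ for the rate asymmetry [7].

## 4. LOWER BOUNDS ON THE CP VIOLATING SIGNAL

Define

$$
\delta=\Big\langle\frac{(p-\bar p)^2}{p+\bar p}\Big\rangle,\qquad \Delta=\sum_f\int d\mu\;\delta .\tag{20}
$$

Let $\Gamma_h$ now denote the average of the $\tau^-$ and $\tau^+$ hadronic widths for the given $q$. Take $\mathcal N$ such decays of each charge, and compare the sums of a weight over the two samples. By the Schwarz inequality, the squared significance of the difference is at most $\mathcal N\Delta/\Gamma_h$. The weight $(p-\bar p)/(p+\bar p)$ attains this value; it is the optimal observable of Ref. [17]. Thus $\Delta$ measures all the CP violation available in the decay.

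We first average over the spin. Put $F=N+\bar N$ and $\mathbf d=\mathbf h-\bar{\mathbf h}$. The weight $\boldsymbol\zeta\cdot\mathbf d$ gives

$$
\langle(\boldsymbol\zeta\cdot\mathbf d)(p-\bar p)\rangle_\zeta=\tfrac16P|\mathbf d|^2,\qquad\langle(\boldsymbol\zeta\cdot\mathbf d)^2(p+\bar p)\rangle_\zeta=\tfrac16F|\mathbf d|^2 .
$$

Let $W=a_-\bar a_+-a_+\bar a_-$. For any two spinors, $\mathbf h\cdot\bar{\mathbf h}=N\bar N-2|W|^2$, so $|\mathbf d|^2=(N-\bar N)^2+4|W|^2$. The Schwarz inequality gives

$$
\delta\ge\frac{P^2}{6}\Big\langle\frac{|\mathbf d|^2}{F}\Big\rangle\ge\frac{2P^2}3\Big\langle\frac{|W|^2}F\Big\rangle .\tag{21}
$$

Write $\{\mathbf v\mathbf v'\}$ for the symmetric traceless part of $v_iv'_j$. Inserting Eq. (5) and using $\mathbf n\times\mathbf e=-i\mathbf e$, we find

$$
W=\sqrt2\,(\mathbf e\cdot\mathbf Z-\mathbf n\cdot Q\cdot\mathbf e),\tag{22}
$$

$$
\begin{aligned}
\mathbf Z&=S\bar{\mathbf R}-\bar S\mathbf R+\tfrac i2(\mathbf L\times\bar{\mathbf R}-\bar{\mathbf L}\times\mathbf R),\\
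Q&=\{\mathbf L\bar{\mathbf R}\}-\{\bar{\mathbf L}\mathbf R\}=-2i(1-x)\{\mathbf U\mathbf t\}.
\end{aligned}\tag{23}
$$

The last step uses $g_T^*\mathbf J-g_T\bar{\mathbf J}=-2i\mathbf U$.

The two terms of Eq. (22) are orthogonal on the sphere, with $\langle|\mathbf e\cdot\mathbf Z|^2\rangle=|\mathbf Z|^2/3$ and $\langle|\mathbf n\cdot Q\cdot\mathbf e|^2\rangle=|Q|^2/10$, where $|Q|^2=\sum|Q_{ij}|^2$. For any function $\lambda(\mathbf n)$,

$$
\langle|W|^2/F\rangle\ge|\langle\lambda^*W\rangle|^2/\langle F|\lambda|^2\rangle .
$$

For $\lambda=\mathbf e\cdot\mathbf Z$, the denominator is at most $|\mathbf Z|^2\langle F\rangle$. For $\lambda=\mathbf n\cdot Q\cdot\mathbf e$, it is at most $\frac{13}{70}|Q|^2\langle F\rangle$, by Eq. (C1) of Appendix C. Hence, at every configuration of every channel,

$$
\boxed{\;\delta\ \ge\ \frac{P^2}{\langle F\rangle}\,\max\Big(\frac4{27}|\mathbf Z|^2,\ \frac{14}{195}|Q|^2\Big).\;}\tag{24}
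$$

Here $\langle F\rangle$ is four times the CP averaged value of $\langle p\rangle$.

Observations:

1. *Tensor coupling.* Direct multiplication gives
$$
|\{\mathbf v\mathbf v'\}|^2=\tfrac12|\mathbf v|^2|\mathbf v'|^2+\tfrac12|\mathbf v^*\cdot\mathbf v'|^2-\tfrac13|\mathbf v\cdot\mathbf v'|^2 .
$$
Since $|\mathbf v\cdot\mathbf v'|\le|\mathbf v||\mathbf v'|$,
$$
\delta\ge\frac{28P^2}{585}(1-x)^2\,\frac{|\mathbf U|^2|\mathbf t|^2+3|\mathbf U^*\cdot\mathbf t|^2}{\langle F\rangle}.\tag{25}
$$
This holds with all five couplings present. No choice of strong phases or scalar couplings can cancel the signal.

2. *Spin 0 mediator.* Take $g_V=g_A=1$ and $g_T=0$. Let $\Sigma_I$ be $\Sigma$ with $g_S,g_P$ replaced by their imaginary parts. Then $\mathbf Z=2ix\Sigma_I\mathbf J$, and
$$
\delta\ge\frac{16P^2}{27}\,\frac{x^2|\Sigma_I|^2|\mathbf J|^2}{\langle F\rangle}.\tag{26}
$$
For $K\pi$ this expresses the complementarity of Tsai's sine and cosine terms. We now have it for any number of mesons.

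3. *Spin 1 mediator.* For $g_S=g_P=g_T=0$,
$$
\mathbf Z=2iy\,{\rm Im}(g_V^*g_A)\,\big[V^0\mathbf A-A^0\mathbf V+i\,\mathbf V\times\mathbf A\big].
$$
For three pseudoscalars, reflection in their plane shows that $V^0=0$, that $\mathbf V$ is normal to the plane, and that $\mathbf A$ lies in it. Therefore
$$
\delta\ge\frac{16P^2}{27}\,x\,[{\rm Im}(g_V^*g_A)]^2\,\frac{|\mathbf V|^2(|A^0|^2+|\mathbf A|^2)}{\langle F\rangle}.\tag{27}
$$

4. The numerator in Eq. (25) is at least $4|\mathbf U^*\cdot\mathbf t|^2$, and $\sum_f\int d\mu\,\langle F\rangle=4\Gamma_h$. One more use of the Schwarz inequality gives an inclusive bound, valid to all orders in the couplings:
$$
\Delta\ge\frac{28P^2}{585\,\Gamma_h}\Big[6\Gamma_0\int dx\,(1-x)^3\rho_{Ut}\Big]^2 .\tag{28}
$$

### 4.1 Size of the total signal of a small tensor coupling

Take $g_V=g_A=1$, $g_S=g_P=0$ and $\eta={\rm Im}\,g_T\neq0$. We assume that no channel is fed by the tensor current alone, that is, $(S,\mathbf J)\ne0$ almost everywhere that $\mathbf t\neq0$.

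Write $(a_-,a_+)=a_0+g_Tb$, where

$$
a_0=(S-\mathbf J\cdot\mathbf n,\ \sqrt2\,y\,\mathbf J\cdot\mathbf e),\qquad b=(-y\,\mathbf t\cdot\mathbf n,\ \sqrt2\,\mathbf t\cdot\mathbf e).
$$

Then $W=-2i\eta W_0$ with $W_0=a_{0-}b_+-a_{0+}b_-$, and $F\to2|a_0|^2$ as $g_T\to0$. Appendix C proves that, for all $S$, $\mathbf J$ and $\mathbf t$,

$$
\Big\langle\frac{|W_0|^2}{|a_0|^2}\Big\rangle\ge\frac{(1-x)^2|\mathbf t|^2}{E(x)},\qquad E(x)=24+27x+\tfrac{23}2x^2 .
$$

The Standard Model amplitude no longer appears on the right. Equation (21), Fatou's lemma and Eq. (9) turn this into a lower bound on $\Delta$.

For an upper bound, note that $(p-\bar p)^2/(p+\bar p)\le2(\sqrt p-\sqrt{\bar p})^2$ and that $\sqrt p$ is a seminorm of the spinor $a$. Hence $\delta\le\langle|a-\bar a|^2\rangle=\frac43\eta^2(2+x)|\mathbf t|^2$. Together, as $g_T\to0$,

$$
\boxed{\;8P^2\Gamma_0\!\int\! dx\,\frac{(1-x)^4}{E(x)}\,\rho_{tt}\ \le\ \liminf\frac\Delta{\eta^2}\ \le\ \limsup\frac\Delta{\eta^2}\ \le\ 8\Gamma_0\!\int\! dx\,(1-x)^2(2+x)\,\rho_{tt}.\;}\tag{29}
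$$

This holds for the physical quark masses. For massless quarks, current conservation gives $S=0$ in all multi-meson states, and $E$ may be replaced by $\frac{15}2\max(1,2x)$.

Equation (29) is exact in QCD. To see its size we insert the free quark values $\rho_{JJ}=1/2\pi^2$, $\rho_{tt}=4/\pi^2$ and $\Gamma_h=\Gamma_0/4\pi^2$. With the weight $5(1-x)^4$, the mean of $E$ is less than $29.05$ and the mean of $\max(1,2x)$ is $193/192$. Convexity of $1/E$ then gives

$$
0.88\,P^2\ \lesssim\ \frac{\Delta}{\eta^2\,\Gamma_h}\ \lesssim\ 96,\tag{30}
$$

with $3.4$ in place of $0.88$ for massless quarks. The one standard deviation reach in $\eta$ therefore lies between about $0.1/\sqrt{\mathcal N}$ and $1.1/(P\sqrt{\mathcal N})$, whatever the form factors. For the $K_S\pi$ rate asymmetry of Ref. [7], the number corresponding to $0.88P^2$ is at most $2(0.06)^2\simeq0.007$.

The numbers in Eq. (30) are leading order estimates. The lower moment favors small masses, so its QCD corrections may be sizable. As a check, the $K^*$ alone contributes $\rho_{tt}=16(f^T)^2\delta(s-m_{K^*}^2)$. With $f^T\simeq0.146$ GeV this supplies about 40% of the free quark value of $\int dx\,(1-x)^4\rho_{tt}$, and all other states add to it.

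These are statistical statements that assume a reconstructed $\tau$ rest frame. Attaining $\Delta$ also requires fitting the amplitudes, whereas Eq. (16) requires only the axis $\mathbf w$. We do not improve the indirect limits on ${\rm Im}\,g_T$ from the neutron electric dipole moment, which apply in the absence of cancellations [7,9].

### 4.2 Is polarization necessary?

For the scalar and tensor bounds it is. Take two mesons with $S=0$ and $\mathbf t=r\mathbf V$, $r$ real, as in elastic $\pi\pi$ production with exact isospin. With $c=\mathbf k\cdot\mathbf n$,

$$
N=|\mathbf V|^2\big[\,|1+yrg_T|^2c^2+|y+rg_T|^2(1-c^2)\big].
$$

This is unchanged by $g_T\to g_T^*$, so $\delta=0$ at $P=0$. The same happens for a scalar coupling in $K\pi$ wherever the $s$ and $p$ wave phases coincide. Unpolarized asymmetries can be large for favorable phases, as in the model for $K\bar K$ of Ref. [9], but they have no lower bound independent of those phases.

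## APPENDIX A—Comments on two arguments of Ref. [1]

The argument that $X$ cannot have spin 1 assumes that each final state is produced by only one of the vector and axial currents. This is true for two mesons. It fails for $K\pi\pi$ and $K\bar K\pi$, as was noticed in Ref. [4]. Equation (27) shows that the resulting signal survives for all strong phases.

The argument that a pure $p$ wave cannot violate $T$ assumes that the $\tau\nu\rho$ vertex is unique. The tensor term of Eq. (1) supplies a second vertex consistent with Lorentz and CPT invariance. It changes the ratio of $\mathbf R$ to $\mathbf L$, and the two helicity amplitudes interfere in Eq. (7) once the pions are observed. On this point the proposal of Ref. [5] is valid.

## APPENDIX B—Can $\tau^-$ decays alone reveal a scalar or vector phase?

Not at fixed $s$, if only unitarity and the $T$ invariance of QCD are used. Set $g_T=0$. The divergences of the currents are proportional to the scalar and pseudoscalar densities. Each of the sectors $J^P=0^+,0^-,1^-,1^+$ is therefore fed by one hadronic source, multiplied by one complex combination of couplings.

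In each sector, the column $\mathcal F$ of form factors obeys $\mathcal F=\mathcal S\mathcal F^*$, where $\mathcal S$ is the symmetric unitary scattering matrix. These conditions are preserved by $\mathcal F\to e^{i\omega}\mathcal F$, $\mathcal S\to e^{2i\omega}\mathcal S$, with a separate $\omega$ for each sector. All four weak phases can be absorbed in this way. The tensor current is different because it is a second source in the $1^-$ and $1^+$ sectors, so its phase relative to the first source cannot be absorbed.

## APPENDIX C—Two inequalities on the sphere

**First inequality.** Let $F\ge0$ be a polynomial of degree at most two in $\mathbf n$, as it is in Section 4. Let $\lambda=\mathbf n\cdot Q\cdot\mathbf e$ with $Q$ symmetric and traceless. We show that

$$
\langle F|\lambda|^2\rangle\le\tfrac{13}7\langle F\rangle\langle|\lambda|^2\rangle .\tag{C1}
$$

The Legendre expansion gives $F(\mathbf n)=\langle\kappa(\mathbf n\cdot\mathbf n')F(\mathbf n')\rangle_{n'}$, where

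$$
\kappa(c)=1+3P_1(c)+5P_2(c)=\tfrac12(15c^2+6c-3).
$$

Since $F\geq0$, it is enough to prove $\langle\kappa(\mathbf n\cdot\mathbf n')|\lambda|^2\rangle\le\frac{13}7\langle|\lambda|^2\rangle$ for each $\mathbf n'$.

Take $\mathbf n'$ as the polar axis and expand $Q$ in spherical components. The five parts of $\lambda$ have azimuthal dependence $e^{iM\phi}$ and do not interfere. Their squared moduli, and the means taken with these as weights, are:

| $M$ | Weight | Mean of $c$ | Mean of $c^2$ | Mean of $\kappa$ |
|---|---|---|---|---|
| $\mp2$ | $(1-c^2)(1\pm c)^2$ | $\pm1/3$ | $5/21$ | $9/7,\ -5/7$ |
| $\mp1$ | $(2c^2\pm c-1)^2$ | $\pm1/6$ | $8/21$ | $13/7,\ 6/7$ |
| $0$ | $c^2(1-c^2)$ | $0$ | $3/7$ | $12/7$ |

The largest entry in the last column is $13/7$, which proves Eq. (C1).

**Second inequality.** This is the bound used in Section 4.1. Put $\beta=(1+x)/2$. As in Eq. (22),

$$
W_0=\sqrt2\,\big[\mathbf e\cdot(S\mathbf t+i\beta\,\mathbf J\times\mathbf t)-(1-x)\,\mathbf n\cdot\{\mathbf J\mathbf t\}\cdot\mathbf e\big],
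$$

so that

$$
\langle|W_0|^2\rangle=\tfrac23|S\mathbf t+i\beta\,\mathbf J\times\mathbf t|^2+\tfrac15(1-x)^2|\{\mathbf J\mathbf t\}|^2 .\tag{C2}
$$

By a rescaling, a phase and a rotation, take $\mathbf t=(\cos\psi,i\sin\psi,0)$. Together with $\mathbf t'=(i\sin\psi,\cos\psi,0)$ and $\hat{\mathbf z}$, it forms an orthonormal complex basis. Write $\mathbf J=j_1\mathbf t+j_2\mathbf t'+j_3\hat{\mathbf z}$ and $S'=S+\beta j_3\sin2\psi$. Then

$$
S\mathbf t+i\beta\,\mathbf J\times\mathbf t=S'\,\mathbf t+i\beta j_3\cos2\psi\;\mathbf t'-i\beta j_2\,\hat{\mathbf z}.
$$

Also $\mathbf J\cdot\mathbf t=j_1\cos2\psi+ij_2\sin2\psi$, so $|\mathbf J\cdot\mathbf t|^2\le|j_1|^2+|j_2|^2$ and

$$
|\{\mathbf J\mathbf t\}|^2\ge\tfrac23|j_1|^2+\tfrac16|j_2|^2+\tfrac12|j_3|^2 .
$$

Since $\frac23\beta^2\ge\frac16(1-x)^2$, Eq. (C2) gives

$$
\langle|W_0|^2\rangle\ge\tfrac23|S'|^2+\tfrac1{10}(1-x)^2|\mathbf J|^2 .\tag{C3}
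$$

Next, $|\mathbf J\cdot\mathbf n|^2+|\mathbf J\cdot\mathbf e|^2\le|\mathbf J|^2$ and $\max(1,2x)\le(1+x/2)^2$. Thus for every $\mathbf n$,

$$
|a_0|\le|S|+(1+\tfrac x2)|\mathbf J|\le|S'|+(\tfrac32+x)|\mathbf J| .
$$

The Schwarz inequality and Eq. (C3) now give

$$
|a_0|^2\le\langle|W_0|^2\rangle\Big[\frac32+\frac{10(\frac32+x)^2}{(1-x)^2}\Big]=\langle|W_0|^2\rangle\,\frac{E(x)}{(1-x)^2},
$$

from which the stated bound follows.

If $S=0$, use $|\mathbf J\times\mathbf t|^2=|j_2|^2+|j_3|^2$ in Eq. (C2). This gives $\langle|W_0|^2\rangle\ge\frac2{15}(1-x)^2|\mathbf J|^2$, while $|a_0|^2\le\max(1,2x)|\mathbf J|^2$. Hence $E$ may be replaced by $\frac{15}2\max(1,2x)$.
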